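\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
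\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\allowdisplaybreaks
\numberwithin{equation}{section}
\title{The Hecke module of meromorphic cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the space of all meromorphic cusp forms of any integral weight, level, and character as a module over the full Hecke algebra. In half-integral weight we do the same for the operators away from the level. As consequences, we find the eigenvalues of Hecke operators on forms with poles and extend two isomorphisms of Bringmann, Kane, and Mertens to every level. In level one we show that their isomorphisms, which treat one pole at a time, all come from two quotients of the whole space.
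\end{abstract}
\maketitle

\section{Introduction and statement of results}

Hecke operators move the poles of a modular form or raise their order, so the spectral theory of holomorphic forms breaks down once poles are allowed. For poles at the cusp, Guerzhoy \cite{Gu} recovered eigenforms by passing to a quotient, and Bringmann, Guerzhoy, Kent, and Ono \cite{BGKO} identified such quotients with the spaces $S_k$ of cusp forms and $M_k$ of holomorphic modular forms. Bringmann, Kane, and Mertens \cite{BKM} found a counterpart for the space $\bbS_k$ of \emph{meromorphic cusp forms} of weight $k$, which vanish at the cusps and may have poles in the upper half-plane $\bbH$. To state it, let $c_g(m)$ be the $m$-th Fourier coefficient of $g$. For $f\in\bbS_k$ let $\bbS(f)$ be the span of all $f|T_m$ with $m\in\N$, and put
\[
 \J(f):=\Big\{\sum_m\lambda_m f|T_m\ :\ \sum_m\lambda_m c_g(m)=0\text{ for all }g\in S_k\Big\}.
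\]
The sums are finite, and the condition on $(\lambda_m)$ is that of Gross and Zagier \cite{GZ}. Define $\J_0(f)$ in the same way with $M_k$ in place of $S_k$. Suppose that the level is one, that $k\ge4$ is even, and that $f$ is a nonzero elliptic Poincar\'e series $\Psi^\z_{k,-\ell}$, which has a pole of order $\ell$ at $\z$ and no poles outside $\SL_2(\Z)\z$. Then \cite[Theorem 1.1]{BKM} gives isomorphisms of Hecke modules\footnote{The two subspaces are defined in \cite{BKM} by lifting weakly holomorphic forms of weight $2-k$. The description used here follows from Section 4 of that paper. The hypothesis $\Psi^\z_{k,-\ell}\neq0$ is implicit there; it can fail at elliptic fixed points.}
\begin{equation}\label{eq:BKM}
 \bbS(f)/\J(f)\cong S_k,\qquad \bbS(f)/\J_0(f)\cong M_k.
\end{equation}

This result concerns one cyclic submodule at a time. Two examples indicate what else happens in $\bbS_k$. First, these submodules are not independent. In the usual notation we have
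\begin{equation}\label{eq:ex1}
 \frac{E_4}{j+15^3}\Big|(T_2+3)=-3876\,\frac{E_4}{j-255^3},
\end{equation}
and both quotients are multiples of elliptic Poincar\'e series. Second, in higher level a form with poles can be an eigenfunction of a Hecke operator without passing to any quotient. With $q:=e^{2\pi iz}$ and $s(z):=\Delta(2z)/\Delta(z)$, the meromorphic cusp form
\begin{equation}\label{eq:ex2}
 F:=\frac{q\frac{ds}{dq}}{1+47s+4096s^2}=q+q^2-4371q^3+q^4+17773755q^5-4371q^6+O\left(q^7\right)
\end{equation}
of weight $2$ on $\Gamma_0(2)$ satisfies $F|U_2=F$.

Our aim is to determine the whole of $\bbS_k$. Fix $k\in\frac12\Z$, a level $N\in\N$, and a Dirichlet character $\chi$ modulo $N$. If $k\in\Z$, then we assume $\chi(-1)=(-1)^k$ and set $e:=1$. Otherwise we assume $4\mid N$ and $\chi(-1)=1$, and set $e:=2$. From now on $\bbS_k$, $S_k$, and $M_k$ refer to $\Gamma_0(N)$ and $\chi$. Consider the polynomial rings
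\[
 \T:=\C[t_p: p\text{ prime}],\qquad \T':=\C[t_p:p\nmid N].
\]
We let $t_p$ act in weight $k$ as $T_{p^e}$. In particular, it acts as $U_p$ if $k\in\Z$ and $p\mid N$. We write $X^{(\mu)}$ for a direct sum of $\mu$ copies of $X$ and set $\cc:=2^{\aleph_0}$.

Let $k\in\Z$ and let $\chi_0$ be the primitive character inducing $\chi$. For $p\mid N$, let $n_p$ and $c_p$ be the exponents of $p$ in $N$ and in the conductor of $\chi$, and put $r_p:=n_p-\max\{c_p,1\}$. A \emph{block} is a $\T$-module $B=\T'\otimes\bigotimes_{p\mid N}B_p$ in which each $B_p$ has one of three types:
\begin{itemize}
\item[(I)] $\C[t_p,t_p^{-1}]$;
\item[(II)] $\C[t_p]/(t_p^j)$ with $1\le j\le r_p$;
\item[(III)] $\C[t_p]/(t_p-\lambda)$ with $\lambda^2=\chi_0(p)p^{k-2}$, allowed only if $c_p=0$ and $k\in\{2,4,6,\dots\}$.
\end{itemize}
There are finitely many blocks. Set $\mu(B):=\aleph_0$ if $B$ has a factor of type (III), and $\mu(B):=\cc$ otherwise.

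In weights $k\le2$ there are further summands. Let $t_p$ act on $M_{2-k}$ as $p^{k-1}T_p$. For a generalized eigenspace $Y$ of this action of $\T$, let $B_Y$ be the block whose factor at $p\mid N$ is $\C[t_p]/(t_p^j)$ if $t_p$ is nilpotent of exact order $j$ on $Y$, and is of type (I) if $t_p$ is invertible on $Y$.

\begin{theorem}\label{thm:main}
For every $k\in\Z$, every $N$, and every $\chi$, there is an isomorphism of $\T$-modules
\[
 \bbS_k\cong S_k\oplus\bigoplus_Y\Ann(Y)B_Y\oplus\bigoplus_B B^{(\mu(B))}.
\]
Here $Y$ runs through the generalized eigenspaces in $M_{2-k}$ and $B$ through all blocks.
\end{theorem}

For $N=1$ and $k\ge4$ this says that $\bbS_k$ is the direct sum of $S_k$ and a free Hecke module. The theorem yields \eqref{eq:BKM} in every positive integral weight and every level, and for forms with any number of poles.

\begin{corollary}\label{cor:quot}
Let $k\in\N$ and $f\in\bbS_k$. The forms $f|T_m$ with $m\in\N$ are linearly independent if and only if
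\[
 f\Big|\prod_{p\mid N}U_p^{r_p}\left(U_p^2-\chi_0(p)p^{k-2}\right)
\]
has a pole. In this case both isomorphisms in \eqref{eq:BKM} hold over $\T$. In particular, for $N=1$ they hold for every $f\in\bbS_k\setminus S_k$.
\end{corollary}

We can also say exactly when examples like \eqref{eq:ex2} exist.

\begin{corollary}\label{cor:eigen}
Let $k\in\Z$, $\lambda\in\C$, and let $p$ be prime. There exists $f\in\bbS_k\setminus S_k$ with $f|T_p=\lambda f$ if and only if $p\mid N$ and one of the following holds:
\begin{enumerate}
\item $\lambda=0$ and $r_p>0$;
\item $k$ is even and positive, $c_p=0$, and $\lambda^2=\chi_0(p)p^{k-2}$.
\end{enumerate}
In the second case, every pole of such an $f$ has order exactly $\frac k2$ and lies in an imaginary quadratic field in which $p$ splits.
\end{corollary}

Away from the level, our method also covers half-integral weight. (We do not treat the primes dividing $N$ in that case.) Let $Q_k$ be the dual space of $M_{2-k}(N,\ol\chi)$, on which $t_p\in\T'$ acts as the transpose of $\chi(p^e)p^{e(k-1)}T_{p^e}$. Let $\Omega_k$ be the kernel of the multiplication map $\T'\otimes_\C Q_k\to Q_k$. A basis of eigenvectors of $Q_k$ identifies $\Omega_k$ with the direct sum of the corresponding maximal ideals of $\T'$.

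\begin{theorem}\label{thm:half}
For every $k\in\frac12\Z$ we have $\bbS_k\cong S_k\oplus\Omega_k\oplus(\T')^{(\cc)}$ as $\T'$-modules. The module $\bbS_k/S_k$ is always torsion-free over $\T'$, and it is free if and only if $M_{2-k}(N,\ol\chi)=\{0\}$.
\end{theorem}

Finally, we return to the setting of \cite{BKM}. In view of relations such as \eqref{eq:ex1}, it is not clear that the quotients \eqref{eq:BKM} for different poles are compatible. We show that they are.

\begin{theorem}\label{thm:glue}
Let $N=1$ and let $k\ge4$ be even. There exist Hecke-stable subspaces $\J_0\subseteq\J\subseteq\bbS_k$ with
\[
 \bbS_k/\J\cong S_k,\qquad \bbS_k/\J_0\cong M_k
\]
as Hecke modules, such that for all $\z\in\bbH$ and $\ell\in\N$ with $\Psi:=\Psi^\z_{k,-\ell}\ne0$ the inclusion $\bbS(\Psi)\subseteq\bbS_k$ induces isomorphisms $\bbS(\Psi)/\J(\Psi)\to\bbS_k/\J$ and $\bbS(\Psi)/\J_0(\Psi)\to\bbS_k/\J_0$.
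\end{theorem}

Since \cite{BKM}, meromorphic modular forms have been studied through their de Rham cohomology and periods \cite{BF}, their congruences \cite{Bo,BGKMR,Zh}, and the Hecke action on their divisors \cite{JKKM}. To our knowledge, the Hecke module $\bbS_k$ has not been determined before. Our approach is to regard principal parts as functions on Bruhat--Tits trees, and several local ingredients have precedents. The filtration by conductor is that of isogeny volcanoes \cite{Ko}. Freeness over a single spherical Hecke algebra is familiar from \cite{BL,Sa}, and our argument for several primes is modelled on the Wold decomposition of doubly commuting isometries \cite{Sl}. At primes dividing $N$ we use standard techniques for Jacquet modules \cite{BZ,Ca}. Factors of type (III) reflect the known fact that the Steinberg representation is relatively cuspidal for the split torus (see \cite{Ma}). We prove all of the local statements in the form in which we need them.

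Section \ref{sec:prelim} reduces our problem to principal parts, whose Hecke theory is developed in Section \ref{sec:pp}. In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:half} and the two corollaries. Theorem \ref{thm:glue} is proved in Section \ref{sec:glue}, and Section \ref{sec:ex} verifies \eqref{eq:ex1} and \eqref{eq:ex2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms and operators}

Set $G:=\GL_2^+(\Q)$ and $\Gamma:=\Gamma_0(N)$. As in \cite{Sh}, let $\widetilde G$ be the group of pairs $\xi=(\alpha,\vartheta)$, where $\alpha=\pmat{a&b\\c&d}\in G$ and $\vartheta$ is holomorphic on $\bbH$ with $|\vartheta(z)|=\det(\alpha)^{-k/2}|cz+d|^k$. It acts by $(f|\xi)(z):=\vartheta(z)^{-1}f(\alpha z)$. For $k\in\Z$ we embed $G$ in $\widetilde G$ by taking $\vartheta(z)=\det(\alpha)^{-k/2}(cz+d)^k$. The multiplier system of weight $k$ and character $\chi$ lifts $\Gamma$ to a subgroup $\Gamma^*\subset\widetilde G$, and modularity means invariance under $\Gamma^*$. With $\xi_p:=(\diag(1,p^e),p^{ek/2})$, the Hecke operators are
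\begin{equation}\label{eq:T}
 f|T_{p^e}:=p^{e\left(\frac k2-1\right)}\sum_{\xi\in\Gamma^*\backslash\Gamma^*\xi_p\Gamma^*}f|\xi.
\end{equation}
They commute, and the cosets in \eqref{eq:T} correspond bijectively to those in $\Gamma\backslash\Gamma\diag(1,p^e)\Gamma$. Replacing $\xi_p$ by $\xi_p^{-1}$ in \eqref{eq:T} defines an operator $T_{p^e}^*$, which equals $\ol\chi(p^e)T_{p^e}$ if $p\nmid N$. For $k\in\Z$ and every $p$, the Fricke involution $W_N$ intertwines $T_p$ for the character $\chi$ with $T_p^*$ for $\ol\chi$. We also use $(f|V_p)(z):=f(pz)$.

\subsection{Principal parts}

For $w\in\bbH$, the functions
\[
 \psi^w_\ell(z):=\operatorname{Im}(w)^{\frac k2}(z-\ol w)^{-k}\left(\frac{z-w}{z-\ol w}\right)^{-\ell}\qquad(\ell\in\N)
\]
form a basis of the meromorphic germs at $w$ modulo the holomorphic germs. We declare this basis to be orthonormal. For $k\in\Z$, a direct calculation gives
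\begin{equation}\label{eq:seed}
 \psi_\ell^{\alpha w}\big|\alpha=\left(\frac{cw+d}{|cw+d|}\right)^{2\ell-k}\psi^w_\ell\qquad(\alpha\in G).
\end{equation}
For all $k$ and $\xi\in\widetilde G$ the same holds up to a constant of absolute value one.

Let $P_k$ be the space of $\Gamma^*$-invariant families $\phi=(\phi_w)_{w\in\bbH}$ of such classes of germs which are supported on finitely many $\Gamma$-orbits. A meromorphic modular form $f$ has a \emph{principal part} $\pp(f)\in P_k$. Formula \eqref{eq:T} defines operators on $P_k$ which commute with $\pp$. By Riemann--Roch, every element of $P_k$ is the principal part of a modular form if we allow poles at the cusps. Hence all identities between the operators $T_{p^e}$, $U_p$, and $V_p$ remain valid for principal parts. For $N=1$ and even $k\ge4$, Petersson's series $\Psi^\z_{k,-\ell}$ is a constant multiple of $\sum_{\gamma\in\Gamma}\psi_\ell^\z|\gamma$. It either vanishes identically or has a nonzero principal part, which is supported on $\Gamma\z$ and is a multiple of $\psi^\z_\ell$ at $\z$ (see \cite[Section 2.3]{BKM}).

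Writing $\Gamma_w$ for the stabilizer of $w$, we define for $\phi,\phi'\in P_k$ and $g\in M_{2-k}(N,\ol\chi)$
\[
 \langle\phi,\phi'\rangle:=\sum_{w\in\Gamma\backslash\bbH}\frac{\langle\phi_w,\phi'_w\rangle}{|\Gamma_w|},\qquad
 \{\phi,g\}:=\sum_{w\in\Gamma\backslash\bbH}\frac{\operatorname{Res}_{w}(\phi_w\,g\,dz)}{|\Gamma_w|}.
\]
The local terms are invariant under slashing both arguments. As for the Petersson inner product, passing to a subgroup of finite index therefore shows that the double cosets of $\xi_p$ and $\xi_p^{-1}$ are adjoint. Thus
\begin{equation}\label{eq:adj}
 \langle\phi|T_{p^e},\phi'\rangle=\langle\phi,\phi'|T^*_{p^e}\rangle,\qquad \{\phi|T_{p^e},g\}=p^{e(k-1)}\{\phi,g|T_{p^e}^*\}.
\end{equation}
Define $\pi:P_k\to Q_k$ by $\pi(\phi):=\{\phi,\cdot\}$. For $k\in\Z$ we use $W_N$ to identify $Q_k$ with the dual of $M_{2-k}$, and we let every $t_p$ act as the transpose of $p^{k-1}T_p$. This extends the action of $\T'$.

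\begin{lemma}\label{lem:split}
The map $\pi$ is surjective and $\T'$-linear, its kernel is $\pp(\bbS_k)$, and $\bbS_k\cong S_k\oplus\ker(\pi)$ as $\T'$-modules. For $k\in\Z$ the same holds over $\T$.
\end{lemma}

\begin{proof}
Linearity follows from \eqref{eq:adj}. The Serre dual of the line bundle of cusp forms of weight $k$ and character $\chi$ is the line bundle of holomorphic forms of weight $2-k$ and character $\ol\chi$. Serre duality thus gives $\ker(\pi)=\pp(\bbS_k)$. A nonzero $g$ pairs nontrivially with a simple pole at a non-elliptic point where $g$ does not vanish, so $\pi$ is onto.

For the splitting we use Petersson's regularization \cite{Pe}. Let $f\in\bbS_k$ and $g\in S_k$. In the integral defining their inner product, remove hyperbolic discs of radius $\varepsilon$ around finitely many $\Gamma$-orbits containing the poles of $f$. In the coordinate $X=\frac{z-w}{z-\ol w}$, the integrand near $w$ is a Laurent series in $X$, times a power series in $\ol X$, times a function of $|X|$. The terms with negative powers of $X$ integrate to zero on circles. Hence the limit as $\varepsilon\to0$ exists and does not depend on the chosen orbits. Since $G$ acts by isometries, $T_{p^e}$ and $T^*_{p^e}$ are adjoint for this pairing. As $T^*_{p^e}$ preserves $S_k$, the orthogonal complement of $S_k$ is a Hecke-stable complement, and $\pp$ maps it isomorphically onto $\ker(\pi)$.
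\end{proof}

\subsection{Two lemmas on modules}

The first lemma is a consequence of newform theory.

\begin{lemma}\label{lem:holo}
Let $\kappa\ge0$ be an integer. Every generalized eigenspace of $\T$ in $M_\kappa$ is isomorphic to $\T/((t_p-\lambda_p)^{j_p}:p\text{ prime})$ for certain $\lambda_p\in\C$ and $j_p\in\N$, with $j_p=1$ for $p\nmid N$. Moreover, $X\cong\T/\Ann(X)$ for $X\in\{S_\kappa,M_\kappa\}$.
\end{lemma}

\begin{proof}
The case $\kappa=0$ is trivial. For $\kappa>0$ put $M:=M_\kappa$, except that $M:=M_2\oplus\C E_2$ if $\kappa=2$ and $\chi$ is trivial. By \cite{Li} and \cite[Chapter 4]{DS}, $M$ is a direct sum of spaces $\langle g(dz):d\mid\frac N{N_g}\rangle$, where $g$ is a cuspidal or Eisenstein newform of level $N_g$. Each of these is a tensor product of $\C[t_p]$-modules, and hence a direct sum of tensor products of Jordan blocks. A simultaneous eigenvector in $M$ is determined by its eigenvalues and its first Fourier coefficient. Each generalized eigenspace is therefore indecomposable, so it is a single such tensor product.

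The space $S_\kappa$ is a sum of some of these generalized eigenspaces, and so is $M_\kappa$. Indeed, in the exceptional case $t_p$ acts on $M/M_2$ as $p$ for $p\mid N$. This is a simple root of the characteristic polynomial $t^{n_p-1}(t-1)(t-p)$ of the factor at $p$ for $g=E_2$, so the generalized eigenspace in question is a line. The last claim now follows from the Chinese Remainder Theorem.
\end{proof}

The second combines Schanuel's lemma with the Eilenberg swindle.

\begin{lemma}\label{lem:Schanuel}
Let $\pi:P\to Q$ and $\rho:X\to Q$ be homomorphisms of modules over a $\C$-algebra. Suppose that $\rho=\pi\sigma$ and $\pi=\rho\tau$ for some homomorphisms $\sigma$ and $\tau$, that $X$ has countable dimension, and that $P\cong P\oplus X^{(\cc)}$. Then $\ker(\pi)\cong\ker(\rho)\oplus P$.
\end{lemma}

\begin{proof}
Both projections of the fibre product $P\times_QX$ split, so $\ker(\pi)\oplus X\cong\ker(\rho)\oplus P$. Since $\sigma(X)$ has countable dimension, we may write $P=P'\oplus P''$ with $\sigma(X)\subseteq P'$ and $P''\cong X^{(\aleph_0)}$. Then $y\mapsto y-\sigma\tau y$ is a section of the projection $\ker(\pi)\to P''$. Thus $X^{(\aleph_0)}$ is a direct summand of $\ker(\pi)$, and $\ker(\pi)\oplus X\cong\ker(\pi)$.
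\end{proof}

\section{Properties of principal parts}\label{sec:pp}

For $\z\in\bbH$ and $\ell\in\N$, let $P^\z_\ell$ consist of those $\phi\in P_k$ which are supported on $G\z$ and satisfy $\phi_w\in\C\psi^w_\ell$ for all $w$. By \eqref{eq:seed}, we have a decomposition into Hecke modules of countable dimension
\begin{equation}\label{eq:orbits}
 P_k=\bigoplus_{\z\in G\backslash\bbH}\ \bigoplus_{\ell\in\N}P^\z_\ell.
\end{equation}
Fix $\z$ and $\ell$. The stabilizer of $\z$ in $G$ is $K^\times$ for a field $K$ of rational matrices, which we embed in $\C$ by $\pmat{a&b\\c&d}\mapsto c\z+d$. It is imaginary quadratic if $\z$ is a CM point, and $K=\Q$ otherwise. Let $\calO$ be its ring of integers, $K_p:=K\otimes\Q_p$, and $\calO_p:=\calO\otimes\Z_p$.

The vertices of the Bruhat--Tits tree at $p$ are the homothety classes of lattices in $\Q_p^2$. Let $o_p$ be the class of $\Z_p^2$. We define a subtree $\calC_p$ which is stable under $K_p^\times$. If $K=\Q$, then $\calC_p:=\{o_p\}$. Otherwise $\calC_p$ consists of the classes of $\calO_p$-stable lattices. It is then a vertex, an edge, or a line according as $p$ is inert, ramified, or split. In the CM case, the lattices at distance $d$ from $\calC_p$ are those with multiplier ring $\Z_p+p^d\calO_p$, and they form one $K_p^\times$-orbit. In all cases the following holds:
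\begin{itemize}
\item[$(*)$] Every vertex has a neighbour farther from $\calC_p$, and every vertex outside $\calC_p$ has exactly one neighbour closer to $\calC_p$.
\end{itemize}

\subsection{Primes not dividing the level}

In this subsection $k\in\frac12\Z$ is arbitrary. For $\alpha\in G$, define the \emph{height} of $w=\alpha^{-1}\z$ as $\prod_pp^{\operatorname{dist}(\alpha o_p,\calC_p)}$, the product being over all primes. It depends only on $\Gamma w$. It is the conductor of $w$ in the CM case, and otherwise the degree of the cyclic isogeny between the elliptic curves attached to $\z$ and $w$. Hence there are finitely many $\Gamma$-orbits of each height, and $P^\z_\ell=\bigoplus_{n\in\N}P(n)$ is the orthogonal sum of the finite-dimensional spaces $P(n)$ of families supported in height $n$.

Let $p\nmid N$ and let $\beta$ run through $\Gamma\backslash\Gamma\diag(1,p^e)\Gamma$. The entry of $t_p\phi$ at $w$ is a sum of contributions from the entries of $\phi$ at the points $\beta w=(\alpha\beta^{-1})^{-1}\z$. Here $\alpha\beta^{-1}o_p$ runs once through the vertices at distance $e$ from $\alpha o_p$, while the vertices at all other primes are unchanged. Therefore $t_pP(n)\subseteq\bigoplus_{|i|\le e}P(np^i)$. Let $t_p^\pm$ be the components with $i=\pm e$, and put
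\[
 W:=\bigcap_{p\nmid N}\ker\left(t_p^-\right).
\]
This is a graded subspace of $P_\ell^\z$ containing $P(1)$.

\begin{proposition}\label{prop:free}
The multiplication map $\T'\otimes_\C W\to P^\z_\ell$ is an isomorphism. Moreover, $P_k\cong(\T')^{(\cc)}$.
\end{proposition}

\begin{proof}
We first show that $t_p^+$ is injective. Let $\phi\in P(n)$ with $\phi_w\neq0$. By $(*)$, some $w'=\beta w$ has height $np^e$, and exactly one representative $\beta'$ gives a point $\beta'w'$ of height $n$. For this representative $\beta'\beta\in p^e\Gamma$, so $\beta'w'\in\Gamma w$. Hence $(t_p^+\phi)_{w'}$ consists of a single nonzero term.

By \eqref{eq:adj}, $t_p^-$ is a nonzero multiple of the adjoint of $t_p^+$. Thus $t_p^-t_p^+$ is invertible on every $P(n)$, and $s_p:=(t_p^-t_p^+)^{-1}t_p^-$ is a left inverse of $t_p^+$ which kills $W$. For $p\neq p'$, comparing graded components in $t_pt_{p'}=t_{p'}t_p$ shows that both of $t_p^\pm$ commute with both of $t_{p'}^\pm$.

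For $m=\prod p^{a_p}$ coprime to $N$, put $t^+_m:=\prod(t_p^+)^{a_p}$ and $s_m:=\prod s_p^{a_p}$. By adjointness, $W\cap P(n)$ is the orthogonal complement of $\sum_{p\nmid N}t_p^+P(n/p^e)$ in $P(n)$. Induction on $n$ gives $P^\z_\ell=\sum_mt_m^+W$. Suppose that $\sum_mt_m^+\phi_m=0$ with $\phi_m\in W$ not all zero, and let $m$ be the largest index with $\phi_m\ne0$. No smaller index $m'$ is divisible by $m$, so $s_m$ kills $t_{m'}^+W$. Applying $s_m$ gives $\phi_m=0$, a contradiction. Hence $P^\z_\ell=\bigoplus_mt_m^+W$.

For homogeneous $\phi$, the element $\prod t_p^{a_p}\phi$ equals $t_m^+\phi$ plus terms of smaller height, and the first claim follows. The second follows from \eqref{eq:orbits}, because there are $\cc$ non-CM orbits and $P(1)\neq0$ for each of them.
\end{proof}

\subsection{Local factors}

For the rest of this section let $k\in\Z$. Let $\A$ and $\A_K$ be the finite adeles of $\Q$ and $K$. Let $\omega=\prod\omega_p$ be the character of $\A^\times=\Q_{>0}\times\widehat\Z^\times$ which is trivial on $\Q_{>0}$ and equals $\ol\chi$ on $\widehat\Z^\times$. If $\omega_p$ is unramified, then $\omega_p(p)=\chi_0(p)$. Put
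\[
 \epsilon(h):=(h/|h|)^{k-2\ell}\qquad(h\in K^\times).
\]
We call a locally constant character $\nu=\prod\nu_p$ of $\A_K^\times$ \emph{admissible} if it equals $\epsilon$ on $K^\times$ and $\omega$ on $\A^\times$. Such a character is unitary, since $K^\times\backslash\A_K^\times$ is compact.

Let $\calV(\nu_p)$ be the space of locally constant functions $\Phi$ on $\GL_2(\Q_p)$ which have compact support modulo $K_p^\times$ and satisfy $\Phi(hg)=\nu_p(h)\Phi(g)$ for $h\in K_p^\times$. Right translation $R$ preserves the inner product given by integration over $K_p^\times\backslash\GL_2(\Q_p)$. Let $\calK_i$ be the group of $\pmat{a&b\\c&d}\in\GL_2(\Z_p)$ with $p^i\mid c$. For $p\mid N$, let $L_p(\nu_p)\subseteq\calV(\nu_p)$ be the subspace on which $\calK_{n_p}$ acts through $\omega_p(d)$, and put
\[
 u_p:=\sum_{b=0}^{p-1}R\pmat{p&b\\0&1}.
\]
For $p\nmid N$, let $L_p(\nu_p)$ be the space of $\calK_0$-invariants, and add the term $R\pmat{1&0\\0&p}$ to $u_p$. In both cases we let $t_p$ act on $L_p(\nu_p)$ as $p^{k/2-1}u_p$. For almost all $p$ there is a unique $\delta_p\in L_p(\nu_p)$ supported on $K_p^\times\calK_0$ with $\delta_p(1)=1$.

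\begin{lemma}\label{lem:tensor}
There is an isomorphism of $\T$-modules
\[
 P^\z_\ell\cong\bigoplus_{\nu\text{ admissible}}\ \bigotimes_p L_p(\nu_p),
\]
where the tensor products are restricted with respect to the $\delta_p$. For each $\nu$, the $\T'$-module $\bigotimes_{p\nmid N}L_p(\nu_p)$ is nonzero and free.
\end{lemma}

\begin{proof}
For $\phi\in P^\z_\ell$ define $\Phi:G\to\C$ by $(\phi|\alpha^{-1})_\z=\Phi(\alpha)\psi^\z_\ell$. By \eqref{eq:seed}, this identifies $P^\z_\ell$ with the functions supported on finitely many double cosets $K^\times\alpha\Gamma$ which satisfy $\Phi(h\alpha\gamma)=\epsilon(h)\Phi(\alpha)\ol\chi(d)$ for $h\in K^\times$ and $\gamma=\pmat{a&b\\c&d}\in\Gamma$. Let $\calK\subseteq\GL_2(\widehat\Z)$ be the group of matrices with $N\mid c$. By strong approximation, $\GL_2(\A)=G\calK$ and $G\cap\calK=\Gamma$. Hence $\Phi$ extends uniquely to $\GL_2(\A)$ with the same transformation law under $K^\times\times\calK$. The centre then acts through $\omega$. Since $\pmat{1&-b\\0&p}^{-1}=p^{-1}\pmat{p&b\\0&1}$, the operator $T_p$ becomes $p^{k/2-1}u_p$, as in the usual dictionary for holomorphic forms.

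The commutative group $\A_K^\times$ acts on these functions by left translation, and this commutes with $\T$. Each $\Phi$ is fixed by a compact open subgroup $U$, and $K^\times U$ has finite index in $\A_K^\times$. The action is therefore a direct sum of admissible characters. The $\nu$-eigenspace has a basis of functions supported on single double cosets $\A_K^\times g\calK$, and each of these is a product of local functions. This proves the first claim.

For $p\nmid N$, we grade $L_p(\nu_p)$ by $\operatorname{dist}(go_p,\calC_p)$. By $(*)$, the part of $u_p$ which raises the degree is injective. Hence $L_p(\nu_p)$ is free over $\C[u_p]$ on a basis of any graded complement of the image of this part. For almost all $p$ the vector $\delta_p$ has degree zero and can be included in the basis, so the tensor product is free. It is clearly nonzero if $K=\Q$. If $K\ne\Q$, then the part of $L_p(\nu_p)$ of degree $d$ is one-dimensional if $\nu_p$ is trivial on $(\Z_p+p^d\calO_p)^\times$, and is zero otherwise. The condition holds for large $d$, because $\omega_p$ is unramified.
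\end{proof}

Note that the proof gives more if $K\ne\Q$ and $p\nmid N$. In this case $L_p(\nu_p)$ is free of rank one, and it is generated by its part of lowest degree.

\subsection{Primes dividing the level}

Fix $p\mid N$ and abbreviate $u:=u_p$, $\calV:=\calV(\nu_p)$, $H:=K_p^\times$, and $\Lambda:=\C[u,u^{-1}]$. We say that $p$ is \emph{split} if $K_p\cong\Q_p\times\Q_p$. In that case we may assume, after a left translation, that $H$ is the diagonal torus. We call $\nu_p$ \emph{special} if $p$ is split and $\nu_p=\eta\circ\det$ for an unramified character $\eta$ of $\Q_p^\times$. This forces $c_p=0$ and $\eta(p)^2=\chi_0(p)$.

\begin{proposition}\label{prop:local}
The following hold.
\begin{enumerate}
\item The module $L_p(\nu_p)$ is a direct sum of copies of $\Lambda$ and of $\C[u]/(u^j)$ with $1\le j\le r_p$, together with one copy of $\C[u]/(u-\eta(p))$ if $\nu_p=\eta\circ\det$ is special.
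\item Suppose that $K=\Q$, or that $p$ is split and $\nu_p(\diag(a,d))=\omega_p(d)$. Then $\Lambda$ and all of the $\C[u]/(u^j)$ with $1\le j\le r_p$ occur.
\end{enumerate}
\end{proposition}

The proof rests on two lemmas about the smallest possible level. Put $m:=\max\{c_p,1\}$. For $i\ge m$ let $L^{(i)}\subseteq\calV$ be the subspace on which $\calK_i$ acts through $\omega_p(d)$. Set
\[
 \ba:=\begin{pmatrix}p&0\\0&1\end{pmatrix},\qquad \bn(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\ol\bn(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]

\begin{lemma}\label{lem:eigen}
The operator $u$ is bijective on $L^{(m)}$. It has an eigenvalue of absolute value one if and only if $\nu_p=\eta\circ\det$ is special. In that case $\eta(p)$ is the only eigenvalue, and its eigenspace is a line.
\end{lemma}

\begin{proof}
Suppose first that $c_p\ge1$, and let $\pr$ be the orthogonal projection of $\calV$ onto $L^{(m)}$, given by averaging over $\calK_m$. On $L^{(m)}$ we have $u=p\pr R(\ba)$, and its adjoint is $u^*=p\pr R(\ba^{-1})=\sum_{b=0}^{p-1}R(\ol\bn(bp^m)\ba^{-1})$. Hence
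\[
 u^*u=p\sum_{b=0}^{p-1}\pr R(\bn(b/p)),\qquad uu^*=p\sum_{b=0}^{p-1}\pr R\left(\ol\bn(bp^{m-1})\right).
\]
Choose a unit $d\equiv1\pmod{p^{m-1}}$ with $\omega_p(d)\neq1$. If $xy=d-1$, then
\[
 \begin{pmatrix}d&0\\y&1\end{pmatrix}\bn(x)=\bn(x)\begin{pmatrix}1&0\\y&d\end{pmatrix}.
\]
For $b\ne0$, we apply this with $x=b/p$, and its transpose with $x=bp^{m-1}$. In both cases the two matrices involving $d$ lie in $\calK_m$. So each term with $b\neq0$ equals $\omega_p(d)$ times itself and vanishes. Thus $u^*u=uu^*=p$, which proves the lemma in this case.

Now let $c_p=0$. Twisting by an unramified character of the determinant, we may assume that $\omega_p=1$. The group $\Q_p^\times\calK_1$ is the stabilizer of the directed edge from $\ba^{-1}o_p$ to $o_p$. Thus elements of $L^{(1)}$ are functions on directed edges, and $(u\Phi)(\fe)$ is the sum of $\Phi$ over the $p$ edges which continue $\fe$ without backtracking. In other words $u=\iota(\Sigma-1)$, where $\iota$ reverses edges and $\Sigma$ sums over all edges with the same origin. Since $\Sigma^2=(p+1)\Sigma$, the operator $u$ is bijective.

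Let $u\Phi=\lambda\Phi$ with $\Phi\ne0$, so that $\lambda\ne0$. The support of $\Phi$ lies within bounded distance of $\calC_p$. If $\fe$ points away from $\calC_p$, then so do its continuations, and hence $\lambda^i\Phi(\fe)=(u^i\Phi)(\fe)=0$ for large $i$. If $\fe$ points towards $\calC_p$ and continues $\fe'$, then $\fe'$ also points towards $\calC_p$ and its other continuations point away. So $\Phi(\fe)=\lambda\Phi(\fe')$, and iterating gives $\Phi(\fe)=0$. Hence $\Phi$ is supported on the edges of $\calC_p$. Since $\lambda\ne0$, each edge in the support has a continuation in the support. Therefore $\calC_p$ is a line and $p$ is split.

Write $x_i:=\ba^io_p$ for the vertices of this line. The eigenvalue equation on the line gives $\Phi(x_i\to x_{i+1})=A\lambda^i$ and $\Phi(x_i\to x_{i-1})=A'\lambda^{-i}$ for constants $A$ and $A'$. At an edge entering the line at $x_i$ it gives $A\lambda^i+A'\lambda^{-i}=0$. Thus $A'=-A$ and $\lambda=\pm1$. Conversely, these formulas define an eigenfunction, and it transforms under $H$ by $h\mapsto\lambda^{\ord_p(\det h)}$.
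\end{proof}

\begin{lemma}\label{lem:Jacquet}
The $\Lambda$-module $L^{(m)}$ is the direct sum of a nonzero free module and, if $\nu_p$ is special, the line from Lemma \ref{lem:eigen}.
\end{lemma}

\begin{proof}
Let $\calB$ be the group of upper triangular matrices and $Z$ the centre. For a smooth representation $X$ of $\calB$, let $J(X)$ be the part of its $\bn(\Q_p)$-coinvariants on which $\diag(a,d)$ with $a,d\in\Z_p^\times$ acts through $\omega_p(d)$. The functor $J$ is exact. We let $u$ act on $J(X)$ as $pR(\ba)$.

We claim that the $\Lambda$-linear projection $L^{(m)}\to J(\calV)$ is bijective. If $\Phi$ lies in the kernel, then $u^i\Phi=R(\ba^i)\int_{p^{-i}\Z_p}R(\bn(x))\Phi\,dx$ vanishes for large $i$, so $\Phi=0$ by Lemma \ref{lem:eigen}. Given a class in $J(\calV)$, choose a representative $\Phi$ with the same character under the diagonal units. For large $i$, the vector $R(\ba^i)\Phi$ is fixed by $\ol\bn(p^m\Z_p)$. By the Iwahori factorization of $\calK_m$, its average over $\bn(\Z_p)$ lies in $L^{(m)}$. Hence $u^i$ times the given class lies in the image, and so does the class itself.

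If $H=Z$, then the coinvariants are the compactly supported functions on $\GL_2(\Q_p)/\bn(\Q_p)$ modulo the centre, with central character $\omega_p$. Right multiplication by the powers of $\ba$ permutes the disjoint open sets $Z\calK_0\ba^i\bn(\Q_p)$ freely, and these cover the group. So $J(\calV)$ is free. It is nonzero because $Z\calK_m$ supports an element of $L^{(m)}$.

Next let $\calV_\calB$ be the space of locally constant functions on $\calB$ with central character $\omega_p$ and compact support modulo $Z$. Then $J(\calV_\calB)$ is the space of finitely supported functions on $\Q_p^\times/\Z_p^\times$, so $J(\calV_\calB)\cong\Lambda$. If $K_p$ is a quadratic field, then $\GL_2(\Q_p)=H\calB$ and $H\cap\calB=Z$. Hence $\calV\cong\calV_\calB$ as representations of $\calB$, and we are done.

If $p$ is split, then $H$ has two fixed points and one open orbit on $\mathbb P^1(\Q_p)$. The functions in $\calV$ supported on the open $(H,\calB)$-double coset form a copy of $\calV_\calB$. The closed double cosets are $g\calB$ for $g=1$ and $g=\pmat{0&1\\1&0}$. Each has one-dimensional coinvariants, given by $\Phi\mapsto\int_{\Q_p}\Phi(g\bn(x))dx$, on which $pR(\ba)$ acts as $\nu_p(g\ba g^{-1})$. Hence $J(\calV)$ contains $\Lambda$, and the quotient is a direct sum of at most two lines with eigenvalues of absolute value one. Since $\Lambda$ is a principal ideal domain, $J(\calV)$ is the direct sum of a free module of rank one and its torsion submodule. The latter embeds in the quotient, so it is spanned by eigenvectors whose eigenvalues have absolute value one. Lemma \ref{lem:eigen} completes the proof.
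\end{proof}

It remains to pass from $L^{(m)}$ to $L^{(n_p)}$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
(1) Let $i>m$. For $y\in p^{i-1}\Z_p$ we have
\[
 \ol\bn(y)\bn(b)\ba=\bn(b)\ba\begin{pmatrix}1-by&-b^2y/p\\py&1+by\end{pmatrix}.
\]
The last matrix lies in $\calK_i$ and $\omega_p(1+by)=1$. This gives the familiar fact that $u$ maps $L^{(i)}$ into $L^{(i-1)}$. The operator $v:=p^{-1}R(\ba^{-1})$ maps $L^{(i-1)}$ into $L^{(i)}$ and satisfies $uv=1$. Therefore
\begin{equation}\label{eq:lower}
 u^jL^{(n_p)}=L^{(n_p-j)}\qquad(0\le j\le r_p).
\end{equation}
Since $u$ is bijective on $L^{(m)}$, we obtain $L_p(\nu_p)=L^{(m)}\oplus\ker(u^{r_p})$. The second summand is a direct sum of Jordan blocks of size at most $r_p$, and Lemma \ref{lem:Jacquet} describes the first.

(2) Lemma \ref{lem:Jacquet} shows that $\Lambda$ occurs. By \eqref{eq:lower}, a Jordan block of size $j$ occurs if $u$ kills an element of $L^{(i)}\setminus L^{(i-1)}$, where $i:=n_p-j+1>m$. By our hypothesis there exists $\delta\in L^{(i)}$ supported on $H\calK_i$ with $\delta(1)=1$. The operator $u$ kills
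\[
 \Phi:=\delta-vu\delta=\delta-\frac1p\sum_{b=0}^{p-1}R(\bn(b/p))\delta\in L^{(i)}.
\]
Every $\pmat{a&b\\c&d}\in H\calK_i$ satisfies $b\in a\Z_p$ and $c\in p^id\Z_p$. It follows that $\Phi(1)=1-\frac1p$ and $\Phi(\ol\bn(p^{i-1}))=0$. Hence $\Phi\notin L^{(i-1)}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:half}}\label{sec:main}

Theorem \ref{thm:half} needs only Proposition \ref{prop:free}.

\begin{proof}[Proof of Theorem \ref{thm:half}]
Both $P_k$ and $\T'\otimes Q_k$ are free and surject onto $Q_k$, so each surjection factors through the other. Lemma \ref{lem:Schanuel} gives $\ker(\pi)\cong\Omega_k\oplus(\T')^{(\cc)}$, and Lemma \ref{lem:split} gives the isomorphism.

The module $\bbS_k/S_k\cong\ker(\pi)\subseteq P_k$ is torsion-free, and it is free if $Q_k=0$. If $Q_k\ne0$, then choose $\phi\in P_k$ such that $\pi(\phi)\neq0$ is a simultaneous eigenvector, with eigenvalues $\lambda_p$. Put $a:=t_p-\lambda_p$ and $b:=t_{p'}-\lambda_{p'}$ for distinct primes $p,p'\nmid N$. Then $a\phi$ and $b\phi$ lie in $\ker(\pi)$, and $b(a\phi)=a(b\phi)$. If $\ker(\pi)$ were free, then this would force $a\phi\in a\ker(\pi)$, because $a$ and $b$ are non-associate prime elements. Then $\phi\in\ker(\pi)$, a contradiction.
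\end{proof}

For Theorem \ref{thm:main} we first assemble the local factors.

\begin{proposition}\label{prop:blocks}
For $k\in\Z$ we have $P_k\cong\bigoplus_BB^{(\mu(B))}$. Each $P^\z_\ell$ is a direct sum of blocks, and it can contain a block of type \textup{(III)} at $p$ only if $k=2\ell$, $\z$ is a CM point, and $p$ splits in $K$.
\end{proposition}

\begin{proof}
Let $\nu$ be admissible with $\nu_p$ special. Let $h$ generate a positive power of a prime of $K$ above $p$, and put $y:=h/\ol h$. Then $\nu_p(y)=1$ because $\det(y)=1$. At all other primes $y$ is a unit, so $y^{k-2\ell}=\nu(y)$ is a root of unity. Since $p$ splits, $y$ itself is not a root of unity, and thus $k=2\ell$. Lemma \ref{lem:tensor} and Proposition \ref{prop:local} (1) now give the second claim.

By Proposition \ref{prop:local} (2), a block without factors of type (III) occurs for every non-CM orbit. It therefore occurs $\cc$ times in \eqref{eq:orbits}. Any other block $B$ occurs at most countably often, as there are only countably many CM points. We show that it occurs, with $\ell=\frac k2$, for each of the infinitely many imaginary quadratic fields $K$ in which all $p\mid N$ split.

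For $p\mid N$ define a character $\nu_p$ of $K_p^\times$ as follows. If $B_p=\C[t_p]/(t_p-\lambda)$ has type (III), then take $\nu_p:=\eta\circ\det$ with $\eta$ unramified and $\eta(p)=p^{1-k/2}\lambda$. Otherwise take the character in Proposition \ref{prop:local} (2). Each $\nu_p$ has finite order and extends $\omega_p$. It suffices to find an admissible character with these components. Note that $\epsilon=1$.

For $n$ coprime to $N$, consider the open subgroup
\[
 A_n:=\A^\times\cdot\prod_{p\mid N}K_p^\times\cdot\prod_{p\nmid N}(\Z_p+n\calO_p)^\times\subseteq\A_K^\times.
\]
Let $\nu'$ be the character of $A_1$ which equals $\omega$ on $\A^\times$, equals $\nu_p$ for $p\mid N$, and is trivial on $\calO_p^\times$ for $p\nmid N$. It has finite order $M$, and it is trivial on $\Q^\times$ because $k$ is even. The map $h\mapsto h/\ol h$ identifies $(K^\times\cap A_1)/\Q^\times$ with a subgroup $\mathcal E$ of the finitely generated group $\calO[\frac1N]^\times$. By Chevalley's theorem \cite[Th\'eor\`eme 1]{Ch}, there exists $n$ coprime to $N$ such that every element of $\mathcal E$ congruent to $1$ modulo $n$ is an $M$-th power in $\mathcal E$. If $h\in K^\times\cap A_n$, then $h/\ol h\equiv1\pmod n$, and so $\nu'(h)=1$. Hence $\nu'|_{A_n}$ extends to a character of $K^\times A_n$ which is trivial on $K^\times$. This subgroup has finite index in $\A_K^\times$, and any extension to $\A_K^\times$ has the required properties.
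\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $Q_k=0$, then Lemma \ref{lem:split} and Proposition \ref{prop:blocks} give the claim. Assume that $Q_k\neq0$. By Proposition \ref{prop:blocks}, for $p\mid N$ and $X=P_k$ we have
\begin{equation}\label{eq:Fitting}
 X=\ker\left(t_p^{r_p}\right)\oplus t_p^{r_p}X,
\end{equation}
with $t_p$ bijective on the second summand. The same then holds for the finite-dimensional quotient $X=Q_k$. By Lemma \ref{lem:holo}, each $Y$ is a tensor product of Jordan blocks and hence is isomorphic to its dual. Therefore $Q_k\cong\bigoplus_YY$, each $B_Y$ is indeed a block, and $B_Y/\Ann(Y)B_Y\cong Y$. We obtain a surjection $\rho:\bigoplus_YB_Y\to Q_k$ with kernel $\bigoplus_Y\Ann(Y)B_Y$. Since $\mu(B_Y)=\cc$, the theorem follows from Lemmas \ref{lem:split} and \ref{lem:Schanuel} once we show that every homomorphism from a block $B$ to $Q_k$ lifts through both $\rho$ and $\pi$.

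If $B$ has type (III) at $p$, then $Q_k\neq0$ forces $k=2$ and $\chi=1$. So $t_p$ acts as $\pm1$ on $B$ and as $p$ on $Q_k$, and the homomorphism is zero. For the remaining blocks, a homomorphism to a module $X$ satisfying \eqref{eq:Fitting} is the same as an element $x\in X$ such that
\begin{equation}\label{eq:hom}
 t_p^{j}x=0\ \text{ if }B_p=\C[t_p]/(t_p^{j}),\qquad x\in t_p^{r_p}X\ \text{ if $B_p$ has type (I)}.
\end{equation}

We first consider $\rho$. If there is a nonzero homomorphism $B\to Y$, then $B$ and $B_Y$ have type (II) at the same primes. Let $A$ be the tensor product of the factors of $B_Y$ at these primes. By Lemma \ref{lem:holo}, $Y$ is free over $A$, so $B_Y\to Y$ has an $A$-linear section. This section preserves \eqref{eq:hom}, because the $t_p$ for the other primes dividing $N$ are invertible on $B_Y$.

We next consider $\pi$. Let $x=\pi(\phi)$ satisfy \eqref{eq:hom} and let $B_p=\C[t_p]/(t_p^j)$. Then $\phi|U_p^j=\pp(f)$ for some $f\in\bbS_k$. By \eqref{eq:lower}, $\phi|U_p^j$ has level $N/p^j$. Averaging $f$ over $\Gamma_0(N)\backslash\Gamma_0(N/p^j)$ with respect to $\chi$, we may assume that $f$ has this level as well. Then $f|V_p^j\in\bbS_k$, so $\phi-\phi|U_p^jV_p^j$ is a preimage of $x$, and it is killed by $U_p^j$. The operator $U_p^jV_p^j$ commutes with $U_{p'}$ for $p'\ne p$, so we can treat the primes of type (II) one after another. Finally, we project onto the second summand of \eqref{eq:Fitting} at every prime of type (I). The result is a preimage of $x$ satisfying \eqref{eq:hom}.
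\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quot}]
Let $\Pi\in\T$ be the product in the statement. It kills every block except the one whose factors all have type (I), and that block is torsion-free. Hence $\Pi P_k$ is torsion-free, and $\Ann(f)=0$ if $\Pi f$ has a pole. Otherwise $\Pi f\in S_k$, and so $\Ann(f)\neq0$. The polynomials which express the $T_m$ in terms of the $T_p$ form a $\C$-basis of $\T$, and this proves the first claim.

Let $X\in\{S_k,M_k\}$ and $t=\sum\lambda_mT_m$. We have $\sum\lambda_mc_g(m)=c_{g|t}(1)$ and $c_{g|t}(n)=c_{g|T_n|t}(1)$ for $n\in\N$. Since $k>0$, the first expression vanishes for all $g\in X$ if and only if $t\in\Ann(X)$. Therefore
\begin{equation}\label{eq:J}
 \J(f)=\Ann(S_k)f,\qquad\J_0(f)=\Ann(M_k)f.
\end{equation}
If $\Ann(f)=0$, then $\bbS(f)\cong\T$, and \eqref{eq:BKM} follows from Lemma \ref{lem:holo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
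If $f$ is such a form, then each nonzero component of $\pp(f)$ in \eqref{eq:orbits} is an eigenvector of $t_p$. Only blocks of type (II) or (III) at $p$ contain such vectors. Proposition \ref{prop:blocks} thus gives the necessity of the conditions and the claim about the poles. Conversely, by Theorem \ref{thm:main} each of these blocks occurs in $\bbS_k$ and has infinite dimension, which gives the existence of $f$.
\end{proof}

\section{Proof of Theorem \ref{thm:glue}}\label{sec:glue}

In this section $N=1$ and $k\ge4$ is even. For an eigenform $g\in M_k$ with $c_g(1)=1$, let $\fm_g:=\Ann(g)$ and $b_p:=p^{1-k/2}c_g(p)$. The main step is the following.

\begin{proposition}\label{prop:survive}
If $\Psi^\z_{k,-\ell}\ne0$, then $\pp(\Psi^\z_{k,-\ell})\notin\fm_gP_k$ for every eigenform $g\in M_k$.
\end{proposition}

To handle relations such as \eqref{eq:ex1}, we have to exclude certain values of $b_2$ and $b_3$.

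\begin{lemma}\label{lem:cong}
We have $b_2\notin\{0,\pm1\}$ and $b_3\ne\pm1$. Moreover, $b_2\not\equiv\pm2$ modulo every prime of $\ol\Q$ above $7$.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be a prime of $\ol\Q$ above a prime $l\le7$. Every system of eigenvalues of level one modulo $\mathfrak l$ is a twist of an Eisenstein system (see \cite{Se,Jo}). That is, there are integers $i,j$ with $i+j\equiv k-1\pmod{l-1}$ such that $c_g(p)\equiv p^i+p^j\pmod{\mathfrak l}$ for all primes $p\neq l$. For $l=2$ this gives $b_3\equiv0$, and for $l=3$ it gives $b_2\equiv0$. For $l=7$ it gives $b_2^2\equiv2(2+2^{i-j}+2^{j-i})$, which is congruent to $1$ or $2$. The claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:survive}]
We use $\z$ as the base point in Section \ref{sec:pp}. If $K=\Q$, then the principal part is a nonzero element of $P(1)\subseteq W$, and Proposition \ref{prop:free} gives the claim.

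Now let $\z$ be a CM point of conductor $n$, and let $D$ be the discriminant of $K$. The principal part corresponds to a function $\Phi$ supported on $K^\times\GL_2(\widehat\Z)$ with $\Phi(1)\ne0$. In particular, $\epsilon$ is trivial on $(\Z+n\calO)^\times$. The \emph{conductor} of an admissible character $\nu$ is the least $n'$ such that $\nu$ is trivial on $(\widehat\Z+n'\widehat\calO)^\times$. If it divides $n$, then the $\nu$-component
\[
 \Phi_\nu(x)=\int_{K^\times\backslash\A_K^\times}\ol\nu(h)\Phi(hx)\,dh
\]
is supported on $\A_K^\times\GL_2(\widehat\Z)$ and does not vanish at $1$. So it is a nonzero tensor whose factor at $p$ has degree $\ord_p(n)$. Recall that $\bigotimes_pL_p(\nu_p)$ is free of rank one over $\T$, generated by the tensor of lowest degree. If $\nu$ has conductor $n$, then $\Phi_\nu$ is a generator and we are done.

Suppose instead that $\nu$ has conductor $n/p$, where $p$ divides $n$ exactly once. The neighbours inside $\calC_p$ of an $\calO_p$-stable lattice are its multiples by the prime ideals $\fp$ of norm $p$. Writing $\nu(\fp)$ for the value of $\nu$ at a uniformizer, we see that $\Phi_\nu$ is a generator multiplied by
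\begin{equation}\label{eq:bnu}
 u_p-b(\nu),\qquad\text{where}\quad b(\nu):=\sum_{\operatorname{Nm}(\fp)=p}\nu(\fp).
\end{equation}
In this situation we are done if $b(\nu)\ne b_p$.

We next determine which conductors are available. Put $C_n:=(\calO/n\calO)^\times/(\Z/n\Z)^\times$. The restrictions to $\widehat\calO^\times$ of the admissible characters of conductor $n$ are precisely the primitive characters of $C_n$ which agree with $\epsilon$ on $\calO^\times$. The group $C_n$ is the product of the groups $C_{p^a}$ over the prime powers exactly dividing $n$, and $C_{p^a}$ has order $p^{a-1}(p-(\frac Dp))$. Thus $C_{p^a}$ has a primitive character unless $p^a=2$ and $2$ splits. The condition on units is empty unless $D\in\{-3,-4\}$. For these two fields $2$ does not split, and $\calO^\times/\{\pm1\}$ injects into every $C_p$. Hence every character of $\calO^\times/\{\pm1\}$ extends to a primitive character of $C_{p^a}$, except for the trivial character when the two groups coincide. They coincide exactly for $(D,p^a)\in\{(-4,2),(-3,2),(-3,3)\}$. Note also that every character of a group of order three is a product of two nontrivial ones. We conclude that there is an admissible character of conductor $n$, except in the following two cases.

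\emph{Case 1: $(D,n)\in\{(-4,2),(-3,2),(-3,3)\}$ and $\epsilon$ is trivial on $\calO^\times$.} Take $p=n$ and $\nu$ of conductor one. If $p$ is inert, then $p=2$ and $b(\nu)=0$. If $p$ ramifies, then $b(\nu)=\nu(\fp)=\pm1$, because $\nu$ is trivial on $\A^\times$. By Lemma \ref{lem:cong}, $b(\nu)\ne b_p$.

\emph{Case 2: $2\calO=\fp\ol\fp$ splits and $n\equiv2\pmod4$.} Admissible characters of conductor $n/2$ exist. Assume that $\nu(\fp)+\nu(\fp)^{-1}=b_2$ for all of them. If $\fp$ is not principal, then averaging over the twists of one such $\nu$ by the characters of the class group gives $b_2=0$, contrary to Lemma \ref{lem:cong}. So $\fp=h\calO$, which forces $D=-7$. In this field $\nu$ corresponds to an arbitrary primitive character $\theta$ of $C_{n/2}$, and
\[
 \nu(\fp)=\epsilon(h)\ol\theta(h),\qquad\epsilon(h)=\left(h/\ol h\right)^{\frac k2-\ell}\equiv1\pmod{\sqrt{-7}}.
\]
Let $d$ be the order of $\theta(h)$. The Galois conjugates of $\theta$ are also primitive. Hence $\epsilon(h)\zeta$ is a root of $X^2-b_2X+1$ for every primitive $d$-th root of unity $\zeta$. If $d\le2$, then $b_2\equiv\pm2\pmod{\sqrt{-7}}$. If $d>2$, then there can be only two such $\zeta$, so $d\in\{3,4,6\}$. Multiplying the two roots gives $\epsilon(h)^2=1$, and thus $b_2\in\{0,\pm1\}$. Both conclusions contradict Lemma \ref{lem:cong}.
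\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
Fix an eigenform $g$. A summand $P^\z_\ell$ of \eqref{eq:orbits} contains the principal parts of countably many nonzero Poincar\'e series. By Proposition \ref{prop:survive}, their images in $P^\z_\ell/\fm_gP^\z_\ell$ are nonzero. This space has countable dimension, so some linear functional vanishes on none of them. (Choose its values on a basis to be linearly independent over the countable field generated by the coordinates of these images.) Together, these functionals give a linear map $\lambda_g:P_k\to\C$ which kills $\fm_gP_k$. Define
\[
 \Theta:\bbS_k\to M_k,\qquad\Theta(f):=\sum_g\lambda_g(\pp(f))\,g,
\]
where $g$ runs through the normalized eigenforms. This map is $\T$-linear. For every nonzero $\Psi=\Psi^\z_{k,-\ell}$, all coordinates of $\Theta(\Psi)$ are nonzero. Since the ideals $\fm_g$ are distinct, $\Theta(\Psi)$ generates $M_k$, and its class generates $M_k/\C E_k\cong S_k$. In view of \eqref{eq:J}, the spaces $\J_0:=\ker(\Theta)$ and $\J:=\Theta^{-1}(\C E_k)$ have the required properties.
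\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A relation between two Poincar\'e series}

Let $N=1$, $k=4$, $\ell=1$, and $\z=h:=\frac{1+\sqrt{-7}}2$. Then $j(\z)=-15^3$, and $f:=E_4/(j+15^3)=q-3879q^2+O(q^3)$ has a simple pole at $\z$. There is one admissible character $\nu$ of conductor one, and $\pp(f)$ spans the part of lowest degree in the corresponding summand. For $p=2$, \eqref{eq:bnu} gives $2b(\nu)=h^2+\ol h^2=-3$. Since $t_2=2u_2$, the form $f|(T_2+3)$ has only simple poles, all at points of discriminant $-28$. These points form the orbit of $\sqrt{-7}$, where $j=255^3$. As $S_4=\{0\}$, the form is a multiple of $E_4/(j-255^3)$. Comparing the coefficients of $q$ gives \eqref{eq:ex1}.

\subsection{An eigenfunction of $U_2$ with poles}

For $N=2$ and $k=2$, Corollary \ref{cor:eigen} predicts an eigenfunction with eigenvalue $1$ and simple poles in a field in which $2$ splits. We check directly that \eqref{eq:ex2} is one. The function $s$ is a Hauptmodul for $\Gamma_0(2)$, and the differential $ds/(1+47s+4096s^2)$ is regular at the cusps $s=0$ and $s=\infty$. Hence $F\in\bbS_2$. From $j=(1+256s)^3/s$ we obtain
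\[
 j+15^3=\frac{(1+47s+4096s^2)(1+4096s)}{s},
\]
so the poles of $F$ are CM points of discriminant $-7$.

By the modular equation of level two, $s_0:=s(\frac z2)$ and $s_1:=s(\frac{z+1}2)$ satisfy $s_0+s_1=48s+4096s^2$ and $s_0s_1=-s$. If $\alpha^2+47\alpha+4096=0$, then
\[
 (1-\alpha s_0)(1-\alpha s_1)=(1-\alpha s)(1+4096s).
\]
Thus $\varphi:=(1-\alpha s)/(1-\ol\alpha s)$ satisfies $\varphi(\frac z2)\varphi(\frac{z+1}2)=\varphi(z)$, and its logarithmic derivative is fixed by $U_2$. Since $q\frac{d}{dq}\log\varphi=(\ol\alpha-\alpha)F$, we obtain $F|U_2=F$.

\end{document}
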